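\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\OO{{\mathcal O}}
\def\mm{\underline{m}}
\def\ut{\underline{t}}
\def\us{\underline{s}}
\def\1{\underline{1}}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\title{On the topological type of a plane curve with a given Bernstein--Sato ideal
\footnote{Math. Subject Class. 14H20, 14F10, 32S40.
Keywords: Bernstein--Sato polynomial, plane curve singularities, Alexander polynomial,
topological type.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Bernstein--Sato polynomial of an irreducible plane curve singularity
determines its topological type. Let $C$ be a reduced plane curve singularity with the
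branches $f_i=0$, $i=1,\ldots,r$, $r\ge2$, and let $Z\subset\C^r$ be the zero locus of the
Bernstein--Sato ideal of $(f_1,\ldots,f_r)$. We prove that $Z$ determines the intersection
multiplicities of the branches and that, together with the Bernstein--Sato polynomial of any
one branch, it determines the topological type of $C$. If the Puiseux expansions of the
branches have no common characteristic term, the locus $Z$ alone is sufficient.
\end{abstract}

\section{Introduction}\label{sec1}

The Bernstein--Sato polynomial $b_f(s)$ of a germ $f\in\OO_{\C^2,0}$ is the monic polynomial of
the smallest degree such that $b_f(s)f^s=P(s)f^{s+1}$ for a differential operator $P(s)$ depending
polynomially on $s$. It is an analytic invariant of the curve $\{f=0\}$ and it may vary inside a
topological type: \cite{Yano, Oaku}. Much is known about the restrictions which the topology
imposes on $b_f$. The generic $b$-exponents of a branch (an irreducible curve) were computed in
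\cite{Bl1}, and roots shared by all the curves of one topological type were described in
\cite{ACLM, Bl2}.

The opposite question is whether $b_f$ determines the topological type. If a branch is known to
have one Puiseux pair $(p,q)$, the pair is given by the largest root $-1/p-1/q$. In this case
$b_f$ also determines the Zariski invariant: \cite{AM}. For an arbitrary branch two complete
topological invariants are close to $b_f$, but neither of them is directly read from it. The first
one is the set of the jumping numbers in $(0,1)$: \cite{Jar}. Up to sign they are roots of $b_f$
(\cite{ELSV}), but they are mixed with other roots, some of which depend on the analytic type. The
second one is the Alexander polynomial, that is the characteristic polynomial of the monodromy:
\cite{Zar}. By \cite{Mal}, for a reduced $f$ the numbers $e^{2\pi i\alpha}$, where $\alpha$ runs
through the roots of $b_f(s)/(s+1)$, are exactly the eigenvalues of the monodromy on the first
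cohomology of the Milnor fibre. This gives the roots of the Alexander polynomial without their
multiplicities. Multiple roots do occur, e.~g., for a branch with the semigroup
$\langle10,15,36\rangle$.

Let $C=\bigcup_{i=1}^rC_i$ be a reduced curve with the branches $C_i=\{f_i=0\}$ ($f_i$
irreducible), and let $F=(f_1,\ldots,f_r)$. The Bernstein--Sato ideal
$B_F\subset\C[s_1,\ldots,s_r]$ consists of the polynomials $b$ which satisfy an equation
\begin{equation}\label{BS}
b(\us)\prod_{i=1}^rf_i^{s_i}=P(\us)\prod_{i=1}^rf_i^{s_i+1}
\end{equation}
near the origin. It is different from zero: \cite{Sab}. Let $Z(B_F)\subset\C^r$ be its zero locus
and let $\Exp(\us)=(e^{2\pi is_1},\ldots,e^{2\pi is_r})$. It was proved in \cite{BVWZ} that
$\Exp Z(B_F)$ is the set of those $\ut\in(\C^*)^r$ for which the rank one local system with the
monodromies $t_1,\ldots,t_r$ has non-zero cohomology on the complement of $C$ in a small ball
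centred at some point of $C$. A smooth point of $C_i$ contributes the set $\{t_i=1\}$. At the
origin, for $r\ge2$ and $\ut\ne(1,\ldots,1)$, the cohomology is non-zero if and only if the Alexander
polynomial $\Delta(t_1,\ldots,t_r)$ of the link of $C$ vanishes at $\ut$. (The first elementary ideal
of a link is the product of $\Delta$ and of the augmentation ideal; see, e.~g., \cite{Hil}.) Thus
\begin{equation}\label{Exp}
\Exp Z(B_F)=\{\Delta=0\}\cup\bigcup_{i=1}^r\{t_i=1\}.
\end{equation}
The polynomial $\Delta$ determines the topological type of $C$: \cite{Yam}. However, the
equation~(\ref{Exp}) again gives its irreducible factors without their multiplicities.

Here we show that, for a branch, nothing is lost with the multiplicities. It follows that a
germ with the Bernstein--Sato polynomial of a branch defines a branch of the same topological type
(Theorem~\ref{theo1}). For $r\ge2$ the set $\{\Delta=0\}$ determines the intersection
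multiplicities of the branches (Theorem~\ref{theo2}), although it does not determine even the
multiplicity of $C$. The missing information is taken from the position of the hyperplanes in
$Z(B_F)$. We prove that $Z(B_F)$ and $b_{f_1}$ determine the topological type of every reduced
curve, and that $b_{f_1}$ is not needed if the branches have no common characteristic term
(Theorem~\ref{theo3}). The latter condition holds, in particular, if $C$ has a smooth branch or at
least two tangent lines. We do not know whether $Z(B_F)$ alone is always sufficient; see
Section~\ref{sec6}. None of the statements requires the curve to be generic or the eigenvalues
of the monodromy to be simple.

\section{Topology of a branch}\label{sec2}

The knot of a branch is an iterated torus knot. Its topological type is encoded by the cabling
pairs $(n_1,q_1),\ldots,(n_g,q_g)$, $g\ge0$, where
$$
\gcd(n_j,q_j)=1,\qquad 2\le n_j<q_j,\qquad q_{j+1}>n_jq_jn_{j+1};
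$$
see \cite{EN}. Its Alexander polynomial $\Delta_g$ is given by $\Delta_0=1$ and
\begin{equation}\label{cable}
\Delta_j(t)=\Delta_{j-1}(t^{n_j})\cdot\frac{(1-t^{n_jq_j})(1-t)}{(1-t^{n_j})(1-t^{q_j})}.
\end{equation}
One has $\Delta_g(1)=1$. A cyclotomic polynomial of order $p^k>1$, $p$ prime, takes the value $p$
at $1$. Therefore no root of $\Delta_g$ has order $1$ or a prime power order.

\begin{theorem}\label{theo1}
The set of the roots of the Alexander polynomial of a branch determines its cabling pairs.
If $f\in\OO_{\C^2,0}$ is irreducible and $h\in\OO_{\C^2,0}$ is any non-zero germ with $b_h=b_f$,
then $h$ is irreducible and the branches $\{f=0\}$ and $\{h=0\}$ have the same topological type.
\end{theorem}

\begin{proof}
Let $\Omega_j$ be the set of the orders of the roots of $\Delta_j$. For $j\ge1$ the
equation~(\ref{cable}) gives $\Omega_j=\Omega'_j\cup\Omega''_j$, where
$$
\Omega'_j=\{k:\ k\mid n_jq_j,\ k\nmid n_j,\ k\nmid q_j\},\qquad
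\Omega''_j=\{k:\ k/\gcd(k,n_j)\in\Omega_{j-1}\}.
$$
By induction all the elements of $\Omega''_j$ are smaller than $q_j$ and
\begin{equation}\label{max}
\max\Omega_j=n_jq_j.
\end{equation}
In particular, $g=0$ if and only if $\Omega_g$ is empty.

Let $g\ge1$, $n=n_g$, $q=q_g$. The product $nq$ is known from~(\ref{max}). The number $q$ is
too large to lie in $\Omega''_g$, and $n\notin\Omega''_g$ since $1\notin\Omega_{g-1}$. Thus $n$ and
$q$ do not belong to $\Omega_g$. Any divisor of $nq$ which does not belong to $\Omega_g$ divides one
of them. Therefore $n<q$ are the two maximal elements, with respect to divisibility, among the
divisors of $nq$ lying outside $\Omega_g$.

Now let $k$ be a positive integer. If $k\mid q$, then $k\notin\Omega'_g$ and $\gcd(k,n)=1$. In this
case $k\in\Omega_{g-1}$ if and only if $k\in\Omega_g$. If $k\nmid q$, then $nk\notin\Omega'_g$. In this
case $k\in\Omega_{g-1}$ if and only if $nk\in\Omega_g$. So $\Omega_g$ determines $\Omega_{g-1}$, and
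the first statement follows by induction.

Assume that $b_h=b_f$. By \cite{Mal}, the polynomial $b_f(s)/(s+1)$ has no integer roots and no roots
$-1/p$ with $p$ prime. If $h$ has a factor of multiplicity $k\ge2$, then $b_h$ is divisible by the
Bernstein--Sato polynomial $\prod_{j=1}^k(s+j/k)$ of $h$ at a general point of the corresponding
branch. This gives the root $-1/p$ for each prime $p\mid k$. Therefore $h$ is reduced. If it is
reducible, then $1$ is an eigenvalue of the monodromy on the first cohomology of the Milnor fibre,
and $b_h(s)/(s+1)$ has an integer root. Therefore $h$ is irreducible. By \cite{Mal} again, the
Alexander polynomials of the two branches have the same set of roots.
\end{proof}

\section{Intersection multiplicities and the zeros of the Alexander polynomial}\label{sec3}

From now on $r\ge2$. For two smooth transversal branches one has $\Delta=1$. We shall see that
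in all the other cases $\Delta$ has zeros in $(\C^*)^r$. Thus this curve is recognized at once and we
exclude it.

Let $\Gamma$ be the dual graph of the minimal embedded resolution of $C$. It is a tree. Its
{\it exceptional} vertices $x$ correspond to the components $E_x$ of the exceptional divisor. The
strict transform of $C_i$ is represented by one more vertex, the {\it arrow} $i$. Let $\delta_x$ be
the valency of $x$ and let $o$ be the vertex created by the first blow-up. A {\it node} is a vertex
with $\delta_x\ge3$. A {\it chain} is a path all of whose interior vertices have valency $2$. A
{\it tail} is a chain from a node to an exceptional vertex of valency $1$. Let $m_{xi}$ be the order
of $f_i$ along the curve corresponding to $x$, and let $\mm_x=(m_{x1},\ldots,m_{xr})$.

We recall the necessary facts from \cite{EN}; see also \cite[Section~3]{Bl2}. For an edge $e$ at an
exceptional vertex $x$, the {\it weight} $d_{xe}$ is the absolute value of the determinant of the
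intersection matrix of the exceptional components lying beyond $e$. (It is equal to $1$ if there
are none.) The weights at a vertex are pairwise coprime. All the weights at $o$ are equal to $1$. At any
other vertex, at most one of the edges not leading to $o$ has weight greater than $1$. The weight of a
tail at its node is at least $2$.

Let $\ell(x,y)$ be the product of the weights $d_{ze}$ such that $z$ lies on the path from $x$ to $y$
and $e$ does not. In particular, $W_x:=\ell(x,x)$ is the product of all the weights at $x$. For an
exceptional $x$ and for $i\ne j$ one has
\begin{equation}\label{EN}
m_{xi}=\ell(x,i),\qquad (C_i\cdot C_j)=\ell(i,j),\qquad
\Delta(\ut)=\prod_{x\ \rm exceptional}(1-\ut^{\mm_x})^{\delta_x-2}.
\end{equation}
On the exceptional vertices the matrix $(\ell(x,y))$ is minus the inverse of the intersection matrix.
It is positive definite, and so
\begin{equation}\label{pos}
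\ell(x,y)^2<W_xW_y\qquad\mbox{for } x\ne y.
\end{equation}
If $x$ and $y$ are joined by an edge $e$, one has more precisely $d_{xe}d_{ye}-\ell(x,y)=1$.
Directly from the definition, if an exceptional vertex $z$ lies on the path from $x$ to $y$, then
\begin{equation}\label{path}
\ell(x,z)\,\ell(z,y)=W_z\,\ell(x,y).
\end{equation}
Omitting the vertices of valency $2$ and keeping the weights at the nodes, one gets the splice
diagram. It determines the topological type of $C$.

The {\it core} $\Sigma$ is the smallest subtree of $\Gamma$ containing all the arrows. Let $V$ be the
set of the nodes lying on it. It is not empty. We say that the branches have a {\it common
characteristic term} if, in coordinates with the line $\{x=0\}$ transversal to $C$, one can choose
Puiseux expansions of all of them which coincide up to and including a term with a non-integer
exponent. The construction of the splice diagram from the Puiseux expansions
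(\cite[Appendix to Chapter~I]{EN}) gives the following description of the parts of $\Gamma$
attached to the core. If there is no common characteristic term, all of them are tails. Otherwise
exactly one of them is not a tail, and we call it the {\it trunk}. The trunk contains $o$. Its nodes
$u_1,\ldots,u_k$ are the divisors corresponding to the first $k\ge1$ cabling pairs $(n_j,q_j)$, which
are the same for all the branches. The node $u_j$ has three edges, with the weight $q_j$ towards $o$,
the weight $n_j$ on a tail and the weight $1$ towards the core. If the trunk is attached at $u\in V$
by an edge with the weight $d$ at $u$, then $\ell(u_k,u)=W_{u_k}W_u/d$, and (\ref{pos}) gives
\begin{equation}\label{trunk}
W_{u_1}\le W_{u_k}=n_kq_k<d\le W_u.
\end{equation}

To locate the vertices we use, as in \cite{CDG}, the ratios $\rho_{ij}(x)=m_{xi}/m_{xj}$. If the path
from the arrow $i$ to the arrow $j$ passes first through $x$ and then through $y$, then by
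(\ref{path}) and (\ref{pos})
\begin{equation}\label{ratio}
\frac{\rho_{ij}(y)}{\rho_{ij}(x)}=\frac{\ell(x,y)^2}{W_xW_y}<1.
\end{equation}
By (\ref{path}), at a vertex outside this path $\rho_{ij}$ has the same value as at the nearest vertex
of the path. Any two vertices of the core lie on a path between two arrows. Therefore, for $v\in V$,
the vector $\mm_x$ is proportional to $\mm_v$ if and only if $v$ is the vertex of the core nearest
to $x$. We denote the set of these $x$ (including $v$) by $\Gamma_v$. One has
\begin{equation}\label{prop}
\mm_x=\frac{\ell(v,x)}{W_v}\,\mm_v\qquad\mbox{for } x\in\Gamma_v.
\end{equation}

\begin{theorem}\label{theo2}
The set $\{\Delta=0\}\subset(\C^*)^r$ determines the core with its numbered arrows (up to the vertices
of valency $2$ in $\Gamma$), the vectors $\mm_v$ and the numbers $W_v$ for $v\in V$, and all the
intersection multiplicities $(C_i\cdot C_j)$. The same holds for the set $Z(B_F)$.
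\end{theorem}

\begin{proof}
For $v\in V$, let $c_v\ge2$ be the valency of $v$ in the core and let $a_v$ be the product of the
weights at $v$ of the edges not in the core. Write $\mm_v=g_v\underline{\mu}_v$ with a primitive vector
$\underline{\mu}_v$. Then $a_v$ divides $g_v$. By (\ref{EN}) and (\ref{prop}),
$\Delta=\prod_{v\in V}R_v(\ut^{\underline{\mu}_v})$ with
\begin{equation}\label{Rv}
R_v(\tau)=(1-\tau^{g_v})^{c_v-2}\prod_{e}
\frac{1-\tau^{g_v}}{1-\tau^{g_v/d_{ve}}}\;\Delta^e(\tau^{g_v/d_{ve}}).
\end{equation}
Here $e$ runs through the edges at $v$ not in the core, $\Delta^e=1$ for a tail, and for the trunk
$\Delta^e$ is the polynomial $\Delta_k$ from~(\ref{cable}).

Since $v$ is a node, either $c_v\ge3$ or there is such an edge $e$. Thus the primitive roots of unity of
order $g_v$ are roots of $R_v$. By (\ref{max}) and (\ref{trunk}), there are no roots of larger order. The
irreducible components of $\{\Delta=0\}$ are the sets $\{\ut^{\underline{\mu}_v}=\omega\}$ with
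$R_v(\omega)=0$. The vectors $\underline{\mu}_v$ are pairwise different and have positive entries.
Therefore we know the set $V$, the vectors $\underline{\mu}_v$, the set of the roots of each $R_v$, and thus
the vectors $\mm_v$. None of these components is of the form $\{t_i=1\}$. Hence, by (\ref{Exp}),
they are determined by $Z(B_F)$.

Let us restore the core. Regard $V$ as a tree whose edges are the chains between the nodes.
Deleting an edge splits $V$ into two parts. By (\ref{ratio}) and the remark after it, these splittings
are exactly the non-trivial splittings of the form
$\{\rho_{ij}>\lambda\}\cup\{\rho_{ij}\le\lambda\}$, $\lambda\in\R$. Two nodes are neighbours if and
only if exactly one splitting separates them. The node nearest to the arrow $i$ is the only element of
$V$ at which all the functions $\rho_{ij}$, $j\ne i$, attain their maxima on $V$. Indeed, any other
node comes after it on the path from $i$ to some $j$.

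Let $c_v=2$. The polynomials $\Delta^e$ do not vanish at $1$ or at roots of unity of prime power order.
Hence a prime power $p^j>1$ is the order of a root of $R_v$ if and only if it divides $g_v$ and does not
divide $g_v/a_v$. The number of these $j$ is the exponent of $p$ in $a_v$. So we know $a_v$ for all the
nodes with $c_v=2$.

For a node $v$ on the path from $i$ to $j$, the equation~(\ref{path}) reads
$$
W_v\,(C_i\cdot C_j)=m_{vi}m_{vj}.
$$
Any two elements of $V$ lie on such a path and each such path contains an element of $V$. Therefore it is
sufficient to find one of the numbers $W_v$ or $(C_i\cdot C_j)$. If $r=2$, then
$(C_1\cdot C_2)=\prod_{v\in V}a_v$. If $r\ge3$, there is a node $v$ with $c_v\ge3$ and with two edges
$e_1$, $e_2$ beyond each of which there is exactly one arrow. Let $i$ be the arrow beyond $e_1$. Then
$m_{vi}=(W_v/d_{ve_1})\prod a_w$, the product being over the nodes $w$ strictly between $v$ and $i$.
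All of them have $c_w=2$. This gives $W_v/d_{ve_1}$, and $W_v/d_{ve_2}$ is found in the same way. The
least common multiple of these two numbers is $W_v$.
\end{proof}

The topological type of a curve is determined by the types of its branches and by their intersection
multiplicities. Thus Theorems~\ref{theo1} and~\ref{theo2} already imply that it is determined by the zero
sets of the Alexander polynomials of the link and of all its components.

\section{The first hyperplanes of the Bernstein--Sato ideal}\label{sec4}

Let $\nu_x-1$ be the order along $E_x$ of the Jacobian of the resolution. For an arrow put $\nu_x=1$.
Let $\alpha_x(\us)=\mm_x\cdot\us+\nu_x$. By \cite[Theorem~1.2]{BVV}, each hyperplane contained in
$Z(B_F)$ has the form
\begin{equation}\label{cand}
\{\alpha_x(\us)+j=0\},\qquad x\in\Gamma,\quad j\in\Z_{\ge0}.
\end{equation}
Which of them occur may depend on the analytic type. We shall show that the first one in each direction
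$\mm_v$, $v\in V$, always occurs.

We need some formulae for $\nu_x$. For an exceptional vertex one has
$\nu_x=\sum_z(2-\delta_z)\ell(x,z)$, the sum being over all the vertices of $\Gamma$: \cite{NV},
\cite[Section~3]{Bl2}. (There the arrows are omitted both from the sum and from the valencies. This gives the
same result.) For an edge $e$ at $x$ put
$$
\chi(x,e)=\frac{d_{xe}}{W_x}\sum_{z\ {\rm beyond}\ e}(2-\delta_z)\,\ell(x,z).
$$
Then
\begin{equation}\label{nu}
\nu_x=W_x\Bigl(2-\delta_x+\sum_e\frac{\chi(x,e)}{d_{xe}}\Bigr).
\end{equation}
Let $y$ be the other end of $e$ and let $e'$ run through the remaining edges at $y$. The definition
gives the recursion
\begin{equation}\label{rec}
\chi(x,e)=\prod_{e'}d_{ye'}\cdot\Bigl(1-\sum_{e'}\Bigl(1-\frac{\chi(y,e')}{d_{ye'}}\Bigr)\Bigr).
\end{equation}
In particular, $\chi(x,e)=1$ if $\delta_y=1$, and $\chi$ does not change along a chain. By induction one
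gets the following properties.

\noindent 1) The number $\chi(x,e)$ is an integer not exceeding $1$. This follows from the inequality
$1-\sum(1-1/d)\le\prod(1/d)$.

\noindent 2) If $e$ does not lead to $o$, then $\chi(x,e)=1$. Indeed, in this case at most one
of the weights in (\ref{rec}) is different from $1$.

\noindent 3) If $e$ lies on the path from the core to the node $u_1$ of the trunk and leads from $x$
to $u_1$, then $\chi(x,e)<0$. For $y=u_1$ one gets $n_1+q_1-n_1q_1<0$, and by 1) the right hand side
of (\ref{rec}) is negative as soon as one of the $\chi(y,e')$ is.

If $\chi(x,e)=1$ for all the edges at a node $x$, and $p$, $q$ are its two largest weights, then
(\ref{nu}) becomes
\begin{equation}\label{toric}
\nu_x=p+q,\qquad W_x=pq,\qquad\gcd(p,q)=1.
\end{equation}

Let two exceptional vertices $x$ and $y$ be joined by a chain. Let $d_x$, $\chi_x$ and $d_y$, $\chi_y$ be
the values of $d$ and $\chi$ at $x$ and at $y$ on the edges of this chain. Splitting the sums for $\nu_x$
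and $\nu_y$ into the contributions of the two sides of the chain, one gets
\begin{equation}\label{edge}
\nu_x=\frac{W_x}{d_x}\chi_x+d_x\chi_y,\qquad \nu_y=\frac{W_y}{d_y}\chi_y+d_y\chi_x.
\end{equation}

For $v\in V$, let $\gamma_v$ be the smallest number such that the hyperplane
$\{\mm_v\cdot\us+\gamma_v=0\}$ lies in $Z(B_F)$. The method used below, which produces zeros of
Bernstein--Sato polynomials from integrals over an exceptional component, is classical. For plane curves see
\cite{Loe, Bl2}, and see \cite{CL, Tan} for related results in several variables. We give a complete proof
of the case needed.

\begin{proposition}\label{prop1}
If no trunk is attached at $v$, then $\gamma_v=\nu_v$. If the trunk is attached at $v$, then
$\gamma_v=W_v\nu_{u_1}/\ell(v,u_1)<\nu_v$.
\end{proposition}

\begin{proof}
Let $w=v$ in the first case and $w=u_1$ in the second one. Let $x,y\in\Gamma_v$ be joined by an edge, with $y$
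farther from $v$. One has $\ell(v,y)/\ell(v,x)=W_y/(d_xd_y)$. The equations~(\ref{edge}) and
$d_xd_y-\ell(x,y)=1$ give
\begin{equation}\label{step}
\nu_y-\frac{\ell(v,y)}{\ell(v,x)}\,\nu_x=\frac{\chi_x}{d_x}.
\end{equation}
Thus, as one moves away from $v$, the function $\nu_x/\ell(v,x)$ strictly increases along the tails and
strictly decreases along the path to $u_1$. Its minimum on $\Gamma_v$ is attained only at $w$. By
(\ref{prop}), the hyperplane $H=\{\alpha_w=0\}$ is the first one among the hyperplanes (\ref{cand}) with
the direction $\mm_v$, and it appears in (\ref{cand}) only for $x=w$, $j=0$. It remains to show that
$H\subset Z(B_F)$.

First let us find a real point of $H$ where $\alpha_y>0$ for all the vertices $y$ adjacent to $w$. Put
$\kappa=-E_w^2$. The relation $\sum_y\mm_y=\kappa\mm_w$ and the adjunction formula give
$\sum_y(\alpha_y-1)=\kappa\alpha_w-2$. If $y$ lies on a tail of weight $d$ at $w$, then by (\ref{step})
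the function $\alpha_y-1/d$ is a constant multiple of $\alpha_w$. Let $y_1,\ldots,y_c$ be the remaining
adjacent vertices. Then, for a constant $\kappa'$,
\begin{equation}\label{sum}
\sum_{l=1}^c\alpha_{y_l}=\kappa'\alpha_w+\theta,\qquad
\theta=\delta_w-2-\sum_{\rm tails}\frac1d.
\end{equation}
There are at most two tails at $w$, with coprime weights greater than $1$. Hence $\theta>0$.

In the direction of each $y_l$ there is an arrow; choose one, $i_l$. By (\ref{path}) and (\ref{pos}), the
ratio $m_{y_li_{l'}}/m_{wi_{l'}}$ takes one and the same value $\beta_l\ge0$ for all $l'\ne l$ and a larger
value $\beta_l+\varepsilon_l$ for $l'=l$. (Here $\beta_l=\ell(w,y_l)/W_w$ if $y_l$ is exceptional, and
$\beta_l=0$ if it is an arrow.) The determinant of the matrix of these ratios is
$\prod_l\varepsilon_l\cdot(1+\sum_l\beta_l/\varepsilon_l)\ne0$. So the vectors $\mm_{y_l}$ are linearly
independent. Therefore $\kappa'\ne0$ and there is a real point where $\alpha_{y_l}=\theta/c$ for all $l$. By
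(\ref{sum}) it lies on $H$. Moving it slightly inside $H$, we get a real point $\us^0\in H$ which lies on no
other hyperplane (\ref{cand}) and at which all the $\alpha_y$ are still positive.

Let $\varphi\ge0$ be a smooth function with a small compact support, equal to $1$ near the origin. Consider
$$
I(\us)=\int_{\C^2}\prod_{i=1}^r|f_i|^{2s_i}\,\varphi\;d{\rm vol}.
$$
Lifting it to the resolution and using a partition of unity, we write $I$ as a finite sum of integrals of the
form
$$
\int|z_1|^{2\alpha_x(\us)-2}\,|z_2|^{2\alpha_y(\us)-2}\,\Phi(z_1,z_2,\us)\;d{\rm vol},
$$
where one or both powers may be absent. The function $\Phi$ is smooth and compactly supported in $(z_1,z_2)$,
entire in $\us$ and non-negative for real $\us$. Hence $I$ extends meromorphically to $\C^r$ with poles
along the hyperplanes~(\ref{cand}). Near $\us^0$ only the charts meeting $E_w=\{z_1=0\}$ contribute to the pole.
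The value of $\alpha_wI$ at $\us^0$ is the sum over these charts of the integrals
$$
\pi\int|z_2|^{2\alpha_y(\us^0)-2}\,\Phi(0,z_2,\us^0)\;d{\rm vol}.
$$
They converge since $\alpha_y(\us^0)>0$, they are non-negative, and not all of them vanish. So $I$ has a pole
along $H$.

Fix a positive integer $K$ with $s^0_i>-K$ for all $i$ and put $\1=(1,\ldots,1)$. Let $b\in B_F$ and let
$\bar b$ be the polynomial with the conjugate coefficients. Take $\varphi$ supported where (\ref{BS}) holds.
Applying (\ref{BS}) and its conjugate $K$ times and integrating by parts, one sees that
$$
I(\us)\prod_{j=0}^{K-1}b(\us+j\1)\,\bar b(\us+j\1)
$$
is holomorphic near $\us^0$. Since $H$ is defined over $\R$, the polynomial $b$ vanishes on one of the
hyperplanes $H+j\1$, $0\le j<K$. An ideal contained in a finite union of prime ideals is contained in one of
them. Therefore $H+j\1\subset Z(B_F)$ for some $j\ge0$. This hyperplane has the equation
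$\alpha_w-j\,\mm_w\cdot\1=0$ and it must appear in~(\ref{cand}). Since $H$ is the first one there with this
direction, $j=0$.
\end{proof}

\section{Topology of a reducible curve}\label{sec5}

Let $C$ and $C'$ be reduced plane curve singularities with $r\ge2$ branches each, and let $F$ and $F'$ be the
collections of equations of their branches.

\begin{theorem}\label{theo3}
Assume that $Z(B_F)=Z(B_{F'})$ and that either the branches of $C$ have no common characteristic term or
$b_{f_1}=b_{f'_1}$. Then the curves $C$ and $C'$, with their numbered branches, have the same topological
type.
\end{theorem}

\begin{proof}
The objects related to $C'$ will be marked by a prime. By Theorem~\ref{theo2} we can identify the two cores so
that the vectors $\mm_v$ and the numbers $W_v$, $v\in V$, coincide. The numbers $\gamma_v$ coincide as well.

Let $u,v\in V$ be neighbours. We use the notations from (\ref{edge}) for the chain between them. For an
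arrow $i$ on the side of $u$ one has $\ell(u,v)=W_um_{vi}/m_{ui}$. Therefore the product
$D=d_ud_v=W_uW_v/\ell(u,v)$ is the same for the two curves. By (\ref{pos}), $D^2>W_uW_v$. Solving
(\ref{edge}), one gets
\begin{equation}\label{solve}
\frac{\chi_u}{d_u}=\frac{D\nu_v-W_v\nu_u}{D^2-W_uW_v},\qquad
\frac{\chi_v}{d_v}=\frac{D\nu_u-W_u\nu_v}{D^2-W_uW_v}.
\end{equation}
We shall prove successively that:

\noindent 1) if one of the graphs has a trunk at $u\in V$, then so does the other one;

\noindent 2) the trunks, if present, give the same part of the splice diagram, and $\nu_v=\nu'_v$ for all
$v\in V$;

\noindent 3) all the remaining weights at the nodes coincide.

For 1), assume that $\Gamma'$ has a trunk at $u$ and $\Gamma$ does not. By Proposition~\ref{prop1},
$\nu_u=\gamma_u<\nu'_u$, and $\nu_v\ge\gamma_v=\nu'_v$ for $v\ne u$. Let $v\in V$ be a neighbour of $u$. In
$\Gamma'$ the vertex $o$ lies in the trunk, and so $\chi'_u=1$ on the chain to $v$. By (\ref{solve}),
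$\chi_u/d_u>\chi'_u/d'_u>0$. As $\chi_u$ is an integer not exceeding $1$, it is equal to $1$. The other edges of
$\Gamma$ at $u$ start tails or chains to arrows, and for them $\chi=1$ too. By (\ref{toric}), the reduced
denominator of the fraction $\gamma_u/W_u=\nu_u/W_u$ is equal to $W_u$. On the other hand,
Proposition~\ref{prop1} applied to $C'$ gives $\gamma_u/W_u=\nu'_{u_1}/\ell'(u,u_1)$, and
$\ell'(u,u_1)<W_u$ by (\ref{pos}) and~(\ref{trunk}). This is a contradiction. The argument used only the
equality of the zero loci, and so it applies also with $C$ and $C'$ interchanged.

If there are no trunks, 2) follows from Proposition~\ref{prop1}. Assume that both graphs have a trunk at
$u$. Then $b_{f_1}=b_{f'_1}$ by the hypothesis. By Theorem~\ref{theo1}, the branches $C_1$ and $C'_1$ have the same
cabling pairs $(n_j,q_j)$ and the same multiplicity $m_{o1}$. Put $\sigma(x)=W_x/\ell(o,x)^2$. By (\ref{path})
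and (\ref{pos}), this function strictly increases along the path from $o$ to the arrow $1$. This path contains
$u$ and the divisors corresponding to all the cabling pairs of $C_1$. At the $j$th of these divisors
$\sigma=n_jq_j/(n_1\cdots n_j)^2$, since the numbers $\ell(x,y)$ do not change under further blow-ups and can be
computed in the resolution of $C_1$. By (\ref{prop}), $\sigma(u)=m_{u1}^2/(m_{o1}^2W_u)$. Thus the number $k$ of
the nodes of the trunk is the number of those $j$ for which
$$
\frac{n_jq_j}{(n_1\cdots n_j)^2}<\frac{m_{u1}^2}{m_{o1}^2W_u}.
$$
It is the same for the two curves, and hence so are the weights at the nodes of the trunk. The weight $d$ at
$u$ of the edge $e$ leading into the trunk is found from $m_{o1}=n_1\cdots n_k\,m_{u1}/d$, and $\chi(u,e)$ is
found from~(\ref{rec}). The other edges at $u$ do not lead to $o$. They have $\chi=1$, and their weights are
$W_u/d,1,\ldots,1$. Now (\ref{nu}) gives $\nu_u=d+\chi(u,e)W_u/d=\nu'_u$. For $v\ne u$ one has
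$\nu_v=\gamma_v=\nu'_v$.

Let us prove 3). For neighbours $u,v\in V$ the equations (\ref{solve}) now give $\chi_u/d_u=\chi'_u/d'_u$ and
$\chi_v/d_v=\chi'_v/d'_v$. At least one of $\chi_u$ and $\chi_v$ is equal to $1$. Indeed, both can be computed on
any one edge of the chain, and one of the two directions of this edge does not lead to $o$. Let, say,
$\chi_u=1$. Then $\chi'_u>0$, hence $\chi'_u=1$ and $d'_u=d_u$. Since the product $D$ is the same, also
$d'_v=d_v$ and $\chi'_v=\chi_v$. If a chain joins $v\in V$ with the arrow $i$, its weight at $v$ is $W_v/m_{vi}$.
So the weights at the nodes and the values of $\chi$ coincide on the whole core.

Dividing $W_v$ by the weights already found, we get the product of the weights of the tails at $v$. This is
sufficient if $v$ has at most one tail in each of the graphs. This is always the case at a node carrying a
trunk. Suppose that $v$ has two tails in, say, $\Gamma$, with the weights $p$ and $q$. One of them contains $o$.
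Hence all the edges of the core at $v$ have weight $1$ and $\chi=1$, in $\Gamma$ and therefore in $\Gamma'$. By
(\ref{toric}), the two largest weights $p'$, $q'$ at $v$ in $\Gamma'$ satisfy $p'+q'=p+q$ and $p'q'=pq$. So $v$ has
the same two tails in $\Gamma'$. The splice diagrams of $C$ and $C'$ coincide.
\end{proof}

A smooth branch has no characteristic terms. Therefore, for an arbitrary reduced curve $C$ and for any smooth
branch $\{f_0=0\}$ not contained in it, the zero locus of the Bernstein--Sato ideal of $(f_0,f_1,\ldots,f_r)$
determines the topological type of $C$.

\section{Different links with the same zeros of the Alexander polynomials}\label{sec6}

For branches Theorem~\ref{theo1} uses the roots of $b_f$ only modulo $\Z$. For reducible curves one cannot replace
$Z(B_F)$ by its exponential, even if there is no common characteristic term. Let
$$
F=(y^2-x^3,\ y^2+x^3),\qquad F'=(y-x^6,\ y+x^6).
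$$

\begin{proposition}\label{prop2}
The curves defined by $F$ and $F'$ have different multiplicities, and $\Exp Z(B_F)=\Exp Z(B_{F'})$.
\end{proposition}

\begin{proof}
The multiplicities are $4$ and $2$. Each graph has one node $v$, with $\mm_v=(6,6)$. In the first case it has two
tails, with the weights $2$ and $3$. In the second case it has one tail, with the weight $6$. For $T=t_1t_2$ the
equation~(\ref{EN}) gives
$$
\Delta=\frac{(1-T^6)^2}{(1-T^2)(1-T^3)},\qquad \Delta'=\frac{1-T^6}{1-T}.
$$
Both polynomials vanish exactly where $T^6=1$ and $T\ne1$. It remains to apply~(\ref{Exp}).
\end{proof}

The two zero loci are distinguished by their first hyperplanes, which are $\{6s_1+6s_2+5=0\}$ and
$\{6s_1+6s_2+7=0\}$.

Our proofs use only the set $\Exp Z(B_F)$ and the numbers $\gamma_v$. In the presence of a common characteristic
term these data do not suffice without $b_{f_1}$. Let
$$
f=(y^2-x^3)^2-x^5y,\qquad f'=(y^2-x^3)^2-x^6y,
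$$
and consider the pairs $(f,f+x^{195})$ and $(f',f'+x^{195})$. The branches of the first pair have the cabling pairs
$(2,3),(2,13)$, and those of the second one have $(2,3),(2,15)$. The intersection multiplicity is $780$ in both
cases. The sets $\Omega_2$ are $\{12,26\}$ and $\{6,10,12,30\}$, and they consist of divisors of $780$. By
(\ref{Rv}), both Alexander polynomials vanish exactly where $T^{780}=1$ and $T\ne1$. By Proposition~\ref{prop1},
$\gamma_v=780\cdot5/12=325$ for the only node of each core. This example does not show that the two zero loci
coincide. It shows that, in order to remove $b_{f_1}$ from Theorem~\ref{theo3} in all cases, one would have to use
further components of $Z(B_F)$.

\end{document}
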